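\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\renewenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Spheres with few vertices and their linear embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mani (see \cite{Mani}), a simplicial $d$-sphere with at most $d+4$ vertices is the boundary of a polytope. We show that a $d$-sphere with $d+5$ vertices need not even be star-shaped. More generally, for every $c\geqslant1$ and all large $d$, we construct a PL $d$-sphere with $d+c+4$ vertices which embeds linearly in $\R^{d+c}$, but neither linearly in $\R^{d+c-1}$ nor geodesically in $\Sp^{d+c-1}$. In particular, PL $d$-spheres need not embed linearly in $\R^{d+1}$, which answers a question recorded by Tambour in \cite{Tambour}. Finally, we show that the codimension required can be of order $d^{1/4}$.
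\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A simplicial $d$-sphere is \emph{polytopal} if it is the boundary complex of a convex polytope, and \emph{star-shaped} if it is the underlying complex of a complete simplicial fan in $\R^{d+1}$. A polytopal sphere is star-shaped, and a star-shaped sphere embeds linearly in $\R^{d+1}$. The star-shaped spheres are the ones which occur in the geometry of complete simplicial toric varieties and of LVMB manifolds.

In \cite{Mani}, Mani proves that every $d$-sphere with at most $d+4$ vertices is polytopal. This fails with $d+5$ vertices, as the $3$-spheres of Br\"uckner and of Barnette show. However, Mihalisin and Williams prove in \cite{MW} that these two spheres still embed linearly in $\R^4$. Spheres which are not star-shaped go back to Cairns \cite{Cairns}, and in \cite{ES} Ewald and Schulz find one of dimension $d=3$ with $12=d+9$ vertices.

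We first determine the number of vertices at which star-shapedness begins to fail. It turns out that Mani's bound cannot be improved by replacing polytopes with fans:

\medskip
\noindent\textbf{Corollary~\ref{star}.} \emph{For every $d\geqslant10^8$ there is a PL $d$-sphere with $d+5$ vertices which is not star-shaped.}
\medskip

A second question is whether every simplicial $d$-sphere embeds linearly in $\R^{d+1}$. It is recorded as open in \cite[section~2]{Tambour}, and for PL spheres there is no topological obstruction. In \cite{BZ}, Brinkmann and Ziegler exhibit a polyhedral $3$-sphere with no embedding, but it is not simplicial. For simplicial complexes other than spheres, linear and PL embeddability are known to differ, by the work of Brehm \cite{Brehm} and of Brehm and Sarkaria \cite{BS}. Our main theorem gives a negative answer and shows that no fixed codimension is enough. The statement above is its case $c=1$.

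\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{Let $c\geqslant1$. For all sufficiently large $d$ there is a PL $d$-sphere $K$ with $d+c+4$ vertices such that:
\begin{itemize}
\item[$a)$] $K$ has a linear embedding in $\R^{d+c}$,
\item[$b)$] $K$ has no geodesic embedding in $\Sp^{d+c-1}$, and therefore no linear embedding in $\R^{d+c-1}$.
\end{itemize}}
\medskip

The number $d+c+4$ is optimal for $c=1$, and it is within one of the optimum for every $c$ (remark~\ref{sharp}). By allowing more vertices, we can make the codimension grow like a power of the dimension:

\medskip
\noindent\textbf{Theorem~\ref{growth}.} \emph{For every $d\geqslant10^8$ there is a PL $d$-sphere which has no linear embedding in $\R^k$ for $k<d+\lfloor d^{1/4}/100\rfloor$.}
\medskip

We regard an embedding as a projection of a fan of coordinate cones, and we study its kernel. For our spheres, a kernel of dimension four would have to contain vectors with a long list of prescribed signs. A counting argument shows that the list can be chosen to make this impossible.

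Several ingredients are classical. Non-polytopal spheres are commonly obtained by using a non-realizable oriented matroid as a Gale diagram, and the doubling of elements in section~3 is Lawrence's construction (see \cite[chapter~9]{OM}). Bounding the rank of a sign pattern from below by counting is an idea of Alon, Frankl and R\"odl \cite{AFR}, which Alon, Moran and Yehudayoff apply to incidence structures in \cite{AMY}. Bending the lines of a grid around its points is a known way of producing many systems of curves, see \cite[section~6.2]{Mat} and \cite{FPS}. The use of the Borsuk--Ulam theorem and of joins follows van Kampen and Flores.

The first section contains the facts on fans and oriented matroids that we need. In the second we build an oriented matroid whose covectors cannot be imitated by a subspace of small dimension. In the third we turn it into a sphere, prove theorem~\ref{main} and draw a consequence for LVMB data. The fourth section is devoted to theorem~\ref{growth}.

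\section{Fans, oriented matroids and spheres}

We begin with the obstruction to embeddings that we shall use. We then describe two operations on oriented matroids, and the sphere attached to a uniform oriented matroid.

\subsection{Embeddings as projections of a fan}

Let $K$ be a simplicial complex with finite vertex set $V$. For $x\in\R^V$ we put $P(x):=\{v\in V\mid x_v>0\}$. The coordinate cones indexed by the faces of $K$ form a fan $\Delta_K$, with support
\[|\Delta_K|=\{x\in\R_{\geqslant0}^V\mid P(x)\in K\}.\]

\begin{Def}
A \textbf{linear embedding} of $K$ in $\R^k$ is an injective map $|K|\to\R^k$ which is affine on each simplex. A \textbf{geodesic embedding} of $K$ in $\Sp^k$ is a linear map $\pi:\R^V\to\R^{k+1}$ which is injective on $|\Delta_K|$.
\end{Def}

In the second case $\pi(\Delta_K)$ is a simplicial fan, which cuts out a copy of $K$ on the unit sphere. A star-shaped $d$-sphere has a geodesic embedding in $\Sp^d$. A linear embedding in $\R^k$ with vertices $q_v$ gives a geodesic embedding in $\Sp^k$, namely $\pi(x)=\sum x_v(q_v,1)$.

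\begin{Lem}\label{BU}
Let $\pi$ be a geodesic embedding of $K$ and $L$ a linear subspace of $\ker\pi$. Suppose that $\Phi:L\to\R^q$ is an odd continuous map such that $P(x)$ and $P(-x)$ are faces of $K$ whenever $\Phi(x)=0$. Then $\dim L\leqslant q$.
\end{Lem}
\begin{proof}
Otherwise $\Phi$ vanishes at some $x\neq0$, by the Borsuk--Ulam theorem. The positive part and the negative part of $x$ are then two distinct points of $|\Delta_K|$ with the same image under $\pi$.
\end{proof}

\subsection{Two operations on oriented matroids}

Our reference for oriented matroids is \cite{OM}. For sign vectors $X,Y\in\{+,-,0\}^E$, we write $X\leqslant Y$ if $Y$ agrees with $X$ on the support of $X$. We denote by $X^+$ and $X^-$ the sets on which $X$ is positive and negative. We say that $X$ and $Y$ are \textbf{conformal} if there is no $e$ with $X(e)=-Y(e)\neq0$. They then have a least upper bound $X\circ Y$.

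An oriented matroid on $E$ is described by its set of covectors. The minimal non-zero covectors are the \textbf{cocircuits}, the maximal ones are the \textbf{topes}, and each covector is the least upper bound of the cocircuits below it. A subset of $E$ is spanning if and only if no non-zero covector vanishes on it. An oriented matroid of rank $r$ is \textbf{uniform} if any $r$ elements are independent. In that case a non-zero covector has at most $r-1$ zeros, and every sign vector above it is a covector.

We use the following standard results.
\begin{itemize}
\item[(O1)] An arrangement of oriented pseudolines in the projective plane, not all through one point, defines an oriented matroid of rank $3$. Its non-zero covectors are the sign vectors of the points of the double cover $\Sp^2$ \cite[chapters~5 and~6]{OM}.

\item[(O2)] (Lexicographic extensions, \cite[sections~7.1 and~7.2]{OM}.) Let $e_1,\dots,e_k$ be distinct elements of an oriented matroid $M$, and let $s_1,\dots,s_k\in\{+,-\}$. For a cocircuit $Y$, put $\sigma(Y):=s_iY(e_i)$, where $i$ is the first index with $Y(e_i)\neq0$, and put $\sigma(Y):=0$ if there is no such index. Then $M$ has an extension of the same rank by an element $p$, whose cocircuits are the $(Y,\sigma(Y))$ together with certain $(Y_1\circ Y_2,0)$. Here $Y_1,Y_2$ are conformal cocircuits of $M$ with $\sigma(Y_1)=-\sigma(Y_2)\neq0$. If $\sigma$ never vanishes, then $p$ lies in the span of no hyperplane of $M$.

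\item[(O3)] For an acyclic oriented matroid of rank $s$, the zero sets of the non-zero non-negative covectors, ordered by inclusion, form the face poset of a PL sphere of dimension $s-2$ \cite[sections~4.3 and~9.1]{OM}.

\item[(O4)] In a uniform oriented matroid of rank at least $2$ on $n$ elements, there are topes $T_0,T_1,\dots,T_n=-T_0$ such that consecutive ones differ in exactly one entry \cite[section~4.2]{OM}.
\end{itemize}

The next two lemmas are well-known consequences of (O2). We prove them in the form we need.

\begin{Lem}[Identification]\label{tie}
Let $u,u'$ be distinct elements of an oriented matroid $M$ of rank $r$. There is an oriented matroid of rank at least $r-1$ on the same set, each covector $X$ of which is a covector of $M$ and satisfies $X(u)=X(u')$.
\end{Lem}
\begin{proof}
Apply (O2) to the elements $u,u'$ with the signs $+,-$, and contract $p$. The covectors of the contraction are the $X$ such that $(X,0)$ is a covector of the extension. It is therefore enough to check that the cocircuits of the extension which vanish at $p$ take the same value at $u$ and $u'$.

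If $\sigma(Y)=0$, then $Y(u)=Y(u')=0$. If $Y_1,Y_2$ are conformal and $\sigma(Y_1)=-\sigma(Y_2)\neq0$, then exactly one of them vanishes at $u$, say $Y_2$. Hence $Y_2(u')=Y_1(u)\neq0$, and $Y_1\circ Y_2$ takes this value at both elements.
\end{proof}

\begin{Lem}[Perturbation]\label{perturb}
Let $M$ be an oriented matroid of rank $r\geqslant1$. There is a uniform oriented matroid $\widehat M$ of rank $r$ on the same set, such that each non-zero covector of $\widehat M$ lies above a non-zero covector of $M$.
\end{Lem}
\begin{proof}
Fix an element $e$. Apply (O2) to a list of all the elements which begins with $e$, all signs being $+$. Then delete $e$ and give the name $e$ to the new element $p$. Since $\sigma$ never vanishes, the rank is still $r$.

After this renaming, a cocircuit $(Y,\sigma(Y))$ of the extension lies above $Y$. For a cocircuit $(Y_1\circ Y_2,0)$, one of the $Y_i$ vanishes at $e$, and the renamed vector lies above this $Y_i$. So every non-zero covector of the new oriented matroid lies above a non-zero covector of $M$.

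We perform this operation on each element in turn. In the end, no element lies in the span of fewer than $r$ of the elements treated before it, so the result is uniform.
\end{proof}

\subsection{The sphere of a uniform oriented matroid}

\begin{Prop}\label{sphere}
Let $N$ be a uniform oriented matroid of rank $r\geqslant3$ on a set $V$ of $n$ elements, such that $|T^+|\geqslant2$ for every tope $T$. Then
\[K(N):=\{F\subset V\mid T^+\not\subset F\text{ for every tope }T\}\]
is a PL sphere of dimension $n-r-2$ with vertex set $V$, and it has a linear embedding in $\R^{n-4}$.
\end{Prop}
\begin{proof}
All singletons belong to $K(N)$. A set $F$ belongs to $K(N)$ if and only if no tope is negative on all of $V\setminus F$. By the Farkas lemma, this means that $V\setminus F$ contains a positive circuit of $N$, that is, a positive cocircuit of the dual $N^*$. As $N^*$ is uniform, this holds if and only if $F$ is the zero set of a non-zero non-negative covector of $N^*$. Taking $F=\emptyset$, we see that $N^*$ is acyclic. Its rank is $n-r$, so the first assertion follows from (O3).

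Now take topes $T_0,\dots,T_n$ as in (O4), and let $v_i$ be the element at which $T_{i-1}$ and $T_i$ differ. Each element occurs once in this list. Choose $0<\theta_1<\dots<\theta_n<\pi$ and attach to $v_i$ the vector $T_0(v_i)(\cos\theta_i,\sin\theta_i)$. No two of these vectors are collinear, and the subsets cut out by open half-planes are exactly the sets $(\pm T_i)^+$. These sets have at least two elements. So the vectors form a Gale diagram of a simplicial polytope $Q$ of dimension $n-3$ with vertex set $V$, whose proper faces are the sets containing no $(\pm T_i)^+$ \cite[section~5.4]{Gru}.

Hence $K(N)$ is a subcomplex of $\partial Q$. It contains no facet of $Q$, because $r\geqslant3$. A Schlegel diagram of $Q$ embeds it linearly in $\R^{n-4}$.
\end{proof}

\section{Covectors which escape every small subspace}

Throughout this section $h$ is a fixed positive integer. We first construct an oriented matroid of rank $3$ by a counting argument. We then connect many copies of it along a tree in order to reach an arbitrary rank.

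\begin{Def}
A linear subspace $L\subset\R^E$ \textbf{matches} a sign vector $X$ if there is a $y\in L$ such that $X(e)y_e>0$ for all but at most $h$ elements $e$ of the support of $X$.
\end{Def}

\begin{Rem}
If $L$ matches $X$, it also matches $-X$ and every $X'\leqslant X$. Moreover, for $E'\subset E$, the projection of $L$ to $\R^{E'}$ matches the restriction of $X$ to $E'$.
\end{Rem}

\subsection{An arrangement of pseudolines}

We need Warren's theorem \cite{Warren}: if $I\geqslant\ell$, then $I$ real polynomials of degree at most $2$ in $\ell$ variables take at most $(8\mathrm{e}I/\ell)^\ell$ sign patterns in $\{+,-\}^I$.

\begin{Lem}\label{block}
There is an oriented matroid $B$ of rank $3$ with $9(42h)^3$ elements, together with elements $\alpha_j,\beta_j$ and covectors $Z_j$ indexed by a finite set $J$, such that:
\begin{itemize}
\item[$a)$] the only covectors vanishing at both $\alpha_j$ and $\beta_j$ are $0$ and $\pm Z_j$,
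\item[$b)$] if $X,Y$ are conformal covectors with $X(\alpha_j)=Y(\beta_j)=0$, then one of them vanishes at both $\alpha_j$ and $\beta_j$,
\item[$c)$] no subspace of dimension at most $h$ matches all the $Z_j$.
\end{itemize}
\end{Lem}
\begin{proof}
Put $k:=42h$. We start from Elekes's grid. It consists of the $2k^3$ points $p_j$ ($j\in J$) of $\{1,\dots,k\}\times\{1,\dots,2k^2\}$ and of the $k^3$ lines $y=ax+b$ with $a\in\{1,\dots,k\}$ and $b\in\{1,\dots,k^2\}$. Each of these \emph{grid lines} contains $k$ of the points, so there are $I:=k^4$ incident pairs $(e,j)$.

After a generic projective transformation, the points still lie in the affine plane and the grid lines have distinct finite slopes. Through each $p_j$ we draw four more lines $\alpha_j,\gamma_j,\beta_j,\delta_j$, listed by increasing slope, in such a way that all $9k^3$ slopes are distinct.

Let $\tau$ assign a sign $\tau(e,j)=\pm1$ to each of the $I$ incident pairs. For a grid line $e$, with equation $y=a_ex+b_e$, choose a smooth compactly supported function $\psi_e$ which takes the value $-\tau(e,j)$ at the abscissa of each $p_j\in e$. Replace $e$ by the graph of $a_ex+b_e+\eta\psi_e(x)$, and leave the other lines straight.

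For small $\eta>0$, the difference of any two of our functions has a derivative bounded away from $0$. So any two curves cross exactly once, and their points at infinity are distinct. We obtain an arrangement of pseudolines, which we orient by declaring the upper sides positive. Let $B$ be the oriented matroid given by (O1), and let $Z_j$ be the sign vector of $p_j$. Then $a)$ holds, and $Z_j(e)=\tau(e,j)$ for every incident pair.

Let us prove $b)$. The four lines drawn through $p_j$ are straight. The linear form of $\gamma_j$ is a positive combination of those of $\alpha_j$ and $\beta_j$, and the form of $\delta_j$ is a positive combination of those of $-\alpha_j$ and $\beta_j$. If $X(\beta_j)\neq0$ and $Y(\alpha_j)\neq0$, it follows that
\[X(\gamma_j)=X(\delta_j)\neq0\qquad\text{and}\qquad Y(\gamma_j)=-Y(\delta_j)\neq0.\]
This is impossible for conformal $X$ and $Y$.

It remains to choose $\tau$ so that $c)$ holds. If $c)$ fails, there are vectors $u_e\in\R^h$, one for each grid line, and $w_j\in\R^h$, one for each point, such that $\langle u_e,w_j\rangle$ has the sign $\tau(e,j)$ for all but at most $2hk^3$ incident pairs. After a small perturbation, none of these products is zero. They are $I$ quadratic polynomials in $\ell:=3hk^3$ variables, and $I=14\ell$. By Warren's theorem, the number of $\tau$ for which $c)$ can fail is at most
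\[\Big(\frac{8\mathrm{e}I}{\ell}\Big)^{\ell}\sum_{i\leqslant\ell}\binom Ii\leqslant\Big(\frac{8\mathrm{e}I}{\ell}\Big)^{\ell}\Big(\frac{\mathrm{e}I}{\ell}\Big)^{\ell}=(1568\,\mathrm{e}^2)^\ell<2^{14\ell}=2^I.\]
So some $\tau$ satisfies $c)$.
\end{proof}

\subsection{A tree of arrangements}

\begin{Prop}\label{tree}
For every $r\geqslant3$ there is an oriented matroid $M$ of rank $r$, on a set $E$ with $|E|>r$, which has the following property. For every subspace $L\subset\R^E$ of dimension at most $h$, there are $\alpha,\beta\in E$ such that:
\begin{itemize}
\item[$a)$] $L$ matches no non-zero covector vanishing at both $\alpha$ and $\beta$,
\item[$b)$] if $X,Y$ are conformal covectors with $X(\alpha)=Y(\beta)=0$, then one of them vanishes at both $\alpha$ and $\beta$.
\end{itemize}
For $r=3$ one can take $|E|=9(42h)^3+3$.
\end{Prop}
\begin{proof}
For each word $w$ of length at most $r-3$ in the alphabet $J$, including the empty word $\emptyset$, take a copy $B_w$ of $B$. We write $E_w$ for its ground set and $\alpha_{w,j},\beta_{w,j}$ for its marked elements, and we fix an ordered basis of $B_w$. Form the direct sum of all the $B_w$ and of $r$ further independent elements $z_1,\dots,z_r$. Using lemma~\ref{tie} repeatedly, we identify:
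\begin{itemize}
\item[-] the basis of $B_\emptyset$ with $(z_1,z_2,z_3)$,
\item[-] the basis of $B_{wj}$ with $(\alpha_{w,j},\beta_{w,j},z_{i+4})$, for each word $w$ of length $i<r-3$ and each $j\in J$.
\end{itemize}
Let $M$ be the result. Its ground set $E$ is that of the direct sum. A covector of $M$ restricts to a covector of each $B_w$, and takes equal values at identified elements.

Each copy of $B$ adds $3$ to the rank of the direct sum and causes three identifications, so $M$ has rank at least $r$. A covector vanishing at $z_1,\dots,z_r$ vanishes on every $E_w$, by induction on the length of $w$. Hence these $r$ elements are spanning, and the rank is exactly $r$.

Now let $L$ be given. We call a set $S\subset E$ \emph{avoided} if $L$ matches no non-zero covector of $M$ vanishing on $S$. The set $E_\emptyset\cup\{z_4,\dots,z_r\}$ is spanning, hence avoided.

Suppose that $w$ has length $i\leqslant r-3$ and that $E_w\cup\{z_{i+4},\dots,z_r\}$ is avoided. We claim that
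\[S_j:=\{\alpha_{w,j},\beta_{w,j},z_{i+4},\dots,z_r\}\]
is avoided for some $j\in J$. If not, then for each $j$ the space $L$ matches a non-zero covector $X_j$ vanishing on $S_j$. By our assumption $X_j$ does not vanish identically on $E_w$, so its restriction to $E_w$ is $\pm Z_j$ by lemma~\ref{block}~$a)$. The projection of $L$ to $\R^{E_w}$ then matches all the $Z_j$, which contradicts lemma~\ref{block}~$c)$. This proves the claim.

Fix such a $j$. If $i<r-3$, a covector vanishing on $E_{wj}$ also vanishes at $\alpha_{w,j}$, $\beta_{w,j}$ and $z_{i+4}$. So $E_{wj}\cup\{z_{i+5},\dots,z_r\}$ is avoided, and we can repeat the argument with the word $wj$. When we reach $i=r-3$, the avoided set $S_j$ is the pair $\{\alpha_{w,j},\beta_{w,j}\}$. This pair satisfies $a)$, and it satisfies $b)$ by lemma~\ref{block}~$b)$.
\end{proof}

\section{Spheres with few vertices which do not embed}

We now pass from the oriented matroid of proposition~\ref{tree} to a sphere. Whatever the rank, this sphere carries maps as in lemma~\ref{BU} with only three components.

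\subsection{The construction}

\begin{Prop}\label{key}
Let $r\geqslant3$ and $h\geqslant r-1$, and let $E$ be as in proposition~\ref{tree}. For every $n\geqslant2|E|$ there is a PL sphere $K$ of dimension $n-r-2$, with a vertex set $V$ of $n$ elements, such that:
\begin{itemize}
\item[$a)$] $K$ has a linear embedding in $\R^{n-4}$,
\item[$b)$] for every subspace $L\subset\R^V$ of dimension at most $h$, there is an odd continuous map $\Phi:L\to\R^3$ such that $P(x)$ and $P(-x)$ are faces of $K$ whenever $\Phi(x)=0$.
\end{itemize}
\end{Prop}
\begin{proof}
Let $M$ be given by proposition~\ref{tree}, and let $\widehat M$ be obtained from it by lemma~\ref{perturb}. For each $e\in E$ we add to $\widehat M$ an element $e'$ antiparallel to $e$. We also add $n-2|E|$ parallel copies of some element. Call $V$ the new ground set. A second application of lemma~\ref{perturb} gives a uniform oriented matroid $N$ of rank $r$ on $V$. For every tope $T$ of $N$, there is a non-zero covector $\widehat X$ of $\widehat M$ such that
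\begin{equation}\label{shadow}
T(e)=\widehat X(e)\quad\text{and}\quad T(e')=-\widehat X(e)\qquad\text{whenever }\widehat X(e)\neq0.
\end{equation}
Since $\widehat X$ has at most $r-1$ zeros, we get $|T^+|\geqslant|E|-r+1\geqslant2$. By proposition~\ref{sphere}, $K:=K(N)$ is a PL sphere of the required dimension, and it satisfies $a)$.

For $x\in\R^V$, define $y=y(x)\in\R^E$ and $g(x)\in\R$ by
\[y_e:=x_e-x_{e'},\qquad g(x):=\sum_{T}\ \prod_{v\in T^+}\max(x_v,0),\]
where $T$ runs over the topes of $N$. The function $g$ is continuous and non-negative, and $g(x)=0$ if and only if $P(x)\in K$. Given $L$, let $\alpha,\beta$ be the elements which proposition~\ref{tree} attaches to the subspace $y(L)$, and put
\[\Phi(x):=\big(g(x)-g(-x),\ y_\alpha,\ y_\beta\big).\]
This map is odd and continuous. Let $x\in L$ satisfy $\Phi(x)=0$. We have to show that $g(x)=g(-x)=0$.

Assume on the contrary that both numbers are positive. Then there are topes $T_1,T_2$ such that $x$ is positive on $T_1^+$ and negative on $T_2^-$. Let $\widehat X_1,\widehat X_2$ be the corresponding covectors in (\ref{shadow}). For $e\in E$ we have
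\begin{align*}
\widehat X_1(e)=+\ &\Rightarrow\ x_e>0, & \widehat X_1(e)=-\ &\Rightarrow\ x_{e'}>0,\\
\widehat X_2(e)=+\ &\Rightarrow\ x_{e'}<0, & \widehat X_2(e)=-\ &\Rightarrow\ x_e<0.
\end{align*}
It follows that $\widehat X_1$ and $\widehat X_2$ are conformal, and that $y_e$ is non-zero and has their common sign wherever neither of them vanishes. This has two consequences. First, each of them has at most $r-1\leqslant h$ zeros, so $y(L)$ matches both. Second, since $y_\alpha=y_\beta=0$, each of the elements $\alpha,\beta$ is a zero of $\widehat X_1$ or of $\widehat X_2$.

Choose non-zero covectors $X_1\leqslant\widehat X_1$ and $X_2\leqslant\widehat X_2$ of $M$. They are conformal, they are matched by $y(L)$, and each of $\alpha,\beta$ is a zero of one of them. By proposition~\ref{tree}~$b)$, one of them vanishes at both $\alpha$ and $\beta$. This contradicts proposition~\ref{tree}~$a)$.
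\end{proof}

\subsection{The main theorem}

\begin{The}\label{main}
Let $c\geqslant1$. For all sufficiently large $d$ there is a PL $d$-sphere $K$ with $d+c+4$ vertices such that:
\begin{itemize}
\item[$a)$] $K$ has a linear embedding in $\R^{d+c}$,
\item[$b)$] $K$ has no geodesic embedding in $\Sp^{d+c-1}$, and therefore no linear embedding in $\R^{d+c-1}$.
\end{itemize}
\end{The}
\begin{proof}
Apply proposition~\ref{key} with $r=c+2$, $h=c+3$ and $n=d+c+4$. This is possible as soon as $n\geqslant2|E|$, and it gives a $d$-sphere satisfying $a)$.

A geodesic embedding in $\Sp^{d+c-1}$ would be a linear map $\R^n\to\R^{n-4}$. Its kernel would contain a subspace $L$ of dimension $4\leqslant h$. But proposition~\ref{key}~$b)$ and lemma~\ref{BU} give $\dim L\leqslant3$.
\end{proof}

\begin{Cor}\label{star}
For every $d\geqslant10^8$ there is a PL $d$-sphere with $d+5$ vertices which is not star-shaped.
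\end{Cor}
\begin{proof}
Take $c=1$ in the previous proof. Then $r=3$, $h=4$ and $2|E|=18\cdot168^3+6<10^8$.
\end{proof}

\begin{Rem}\label{sharp}
Every simplicial $d$-sphere $K$ with $n\geqslant d+3$ vertices has a geodesic embedding in $\Sp^{n-3}$ (see \cite{FHSS} for a more general statement). Indeed, a minimal non-face $F$ induces a sphere of dimension less than $d$, so by Alexander duality $V\setminus F$ is a non-face too. Thus $K$ is contained in $\partial F*\partial(V\setminus F)$, which is the boundary of a polytope of dimension $n-2$.

Consequently, a sphere satisfying theorem~\ref{main}~$b)$ has at least $d+c+3$ vertices. For $c=1$ this last value is excluded by Mani's theorem. For $c\geqslant2$ we do not know whether it occurs. In particular, we leave open whether every $d$-sphere with $d+5$ vertices embeds linearly in $\R^{d+1}$.
\end{Rem}

\subsection{A consequence for LVMB data}

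In \cite{Bosio}, Bosio constructs a compact complex manifold from a family $\mathcal E$ of $(2m+1)$-element subsets of a finite set $V$ and from linear forms on $\mathbb C^m$ indexed by $V$. Such an \emph{LVMB datum} is subject to two conditions. The first is combinatorial: for $A\in\mathcal E$ and $v\notin A$, some element of $A$ can be replaced by $v$ to give a member of $\mathcal E$. The second is geometric: any two of the simplices spanned by the members of $\mathcal E$ have a common interior point. The complements of the facets of a simplicial sphere always satisfy the first condition.

\begin{Cor}
For every $m\geqslant2$ there is a PL sphere whose facet complements have $2m+1$ elements and do not form the family $\mathcal E$ of any LVMB datum.
\end{Cor}
\begin{proof}
By Battisti's description \cite[theorem~2.2]{Battisti}, the complements of the members of the family $\mathcal E$ of an LVMB datum index the maximal cones of a complete simplicial fan. Theorem~\ref{main} with $c=2m-2$ gives a $d$-sphere with $d+2m+2$ vertices which is not star-shaped.
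\end{proof}

\section{How large can the codimension be?}

The tree in proposition~\ref{tree} makes the dimension in theorem~\ref{main} grow at least exponentially with $c$. We obtain a polynomial dependence by staying in rank $3$ and taking joins.

\begin{The}\label{growth}
For every $d\geqslant10^8$ there is a PL $d$-sphere which has no linear embedding in $\R^k$ for $k<d+\lfloor d^{1/4}/100\rfloor$.
\end{The}
\begin{proof}
Put $c:=\lfloor d^{1/4}/100\rfloor$, $r:=3$ and $h:=3c+1\leqslant4c$. The set $E$ of proposition~\ref{tree} satisfies
\[2|E|\leqslant18(168c)^3+6\leqslant10^8c^3\leqslant d/c.\]
We can therefore write $d+1=\sum_{i=1}^c(n_i-4)$ with all $n_i\geqslant2|E|$. Let $K_i$ be the sphere given by proposition~\ref{key} for $n=n_i$, and let $V_i$ be its vertex set. The join $K:=K_1*\dots*K_c$ is a PL $d$-sphere with $d+1+4c$ vertices.

Suppose that $K$ embeds linearly in $\R^{d+c-1}$. The associated geodesic embedding is a linear map $\R^{d+1+4c}\to\R^{d+c}$, so its kernel contains a subspace $L$ of dimension $3c+1$. Let $\Phi_i$ be the map which proposition~\ref{key}~$b)$ attaches to the projection of $L$ to $\R^{V_i}$. Together these maps define an odd continuous map $\Phi:L\to\R^{3c}$. If $\Phi(x)=0$, then $P(x)\cap V_i$ and $P(-x)\cap V_i$ are faces of $K_i$ for every $i$, so $P(x)$ and $P(-x)$ are faces of $K$. This contradicts lemma~\ref{BU}.
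\end{proof}

\begin{Rem}
By general position, every $d$-dimensional complex embeds linearly in $\R^{2d+1}$. We do not know whether the codimension required by PL spheres can grow linearly with $d$.
\end{Rem}

\end{document}
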